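\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Harmonic polynomials with the same zero set]{Harmonic polynomials with the same zero set in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many linearly independent harmonic polynomials whose zero set in the unit ball of $\R^3$ is the saddle $z=xy$. This answers a question of Logunov and Malinnikova on the existence of non-trivial infinite families in dimension three. We find all harmonic polynomials that vanish on a given paraboloid. We also show that planes, cylinders and hyperbolic paraboloids are the only real surfaces carrying an infinite family generated by one algebraic curve of isotropic planes. Finally, we exhibit an irreducible complex harmonic quadratic form in three variables that divides harmonic polynomials of infinitely many degrees. The corresponding question for real cones is left open.
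\end{abstract}
\maketitle

\section{Introduction}
\subsection{Families of harmonic functions with common zeros}
For a subset $Z$ of the unit ball $B\subset\R^n$ let
\[H_Z=\{u:B\to\R:\ \Delta u=0,\ Z(u)=Z\},\]
where $Z(u)$ denotes the zero set of $u$. Logunov and Malinnikova \cite{LM1,LM2} proved that ratios of functions from $H_Z$ obey Harnack's inequality and Cauchy estimates, with constants determined by $Z$. They also asked how large $H_Z$ can be, and in particular when it contains infinitely many linearly independent polynomials.

In the plane such families are plentiful, since $\Im F$ divides $\Im F^k$ for every holomorphic polynomial $F$. In $\R^3$ there are two evident constructions. One can take a planar family, and then $Z$ is a cylinder. One can also take polynomials that are odd under a finite reflection group, and then $Z$ is a union of planes. An example of a different kind was found in dimension four, on the cone $x^2+y^2+z^2=3t^2$, see \cite{LM1}. Whether there are non-trivial families in dimension three was left open in \cite[Section 6.2]{LM2}. Vasilyev \cite{V} gave examples in all dimensions $n\ge4$ and restated the three-dimensional problem, which he traces to Agranovsky \cite{A}.

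Earlier work in $\R^3$ concentrates on cones and points towards rigidity. Agranovsky and Krasnov \cite{AK} described the quadratic cones on which harmonic polynomials can vanish. Greilhuber \cite{G} proved that a generic harmonic quadratic cone carries exactly two independent harmonic functions. For circular cones the problem is an arithmetic one about zeros of Legendre functions, see \cite{MW} and the recent papers \cite{KM,ND}. It is related to a question of Bourgain and Rudnick \cite{BR} on curves that are nodal for infinitely many spherical harmonics.

\subsection{Main results}
Our first result gives an affirmative answer to the question from \cite{LM2}.

\begin{theorem}\label{th:main}
Let $Z=\{(x,y,z)\in B: z=xy\}$. Then $H_Z$ contains infinitely many linearly independent polynomials. Moreover, for every $N\ge1$ there are $N$ pairwise disjoint hyperbolic paraboloids, each meeting $B$, such that the same is true for the part $Z$ of their union that lies in $B$.
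\end{theorem}

The polynomial $z-xy$ is harmonic and irreducible, and its zero set is neither a cylinder nor a cone. Its next two harmonic multiples are
\[(z-xy)(x^2-y^2),\qquad (z-xy)\big(16(z-4xy)^2-3(1+4x^2+4y^2)^2\big).\]

All harmonic multiples of a paraboloid can be written down. Put $w=x+iy$ and define polynomials $p_k(x,y,z)$ by
\begin{equation}\label{eq:gen}
-\log\left(1-wt-2zt^2+\bar wt^3+t^4\right)=\sum_{k\ge1}p_k\frac{t^k}{k}.
\end{equation}
Thus $p_1=w$, $p_2=w^2+4z$ and $p_3=w^3+6zw-3\bar w$. For $0<\theta<\pi$ let
\begin{equation}\label{eq:P}
P_\theta=2z+\nu+\frac{x^2}{2-\nu}-\frac{y^2}{2+\nu},\qquad \nu=2\cos\theta .
\end{equation}
The asymptotic planes $y=\pm x\cot(\theta/2)$ of the surface $P_\theta=0$ meet at the angle $\theta$. Every hyperbolic paraboloid is similar to one of these surfaces.

\begin{theorem}\label{th:basis}
For an integer $k\ge1$ with $k\theta/\pi\in\Z$, let $u_k=\Re p_k$ if $k+k\theta/\pi$ is odd, and $u_k=\Im p_k$ if it is even. These $u_k$ form a basis of the space of real harmonic polynomials vanishing on $\{P_\theta=0\}$.
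\end{theorem}

So this space is zero when $\theta/\pi$ is irrational. When $\theta/\pi=r/s$ in lowest terms, it has one basis element in each of the degrees $s,2s,3s,\dots$. No non-zero harmonic polynomial vanishes on an elliptic paraboloid, see \cite{AGV} or Lemma \ref{l:BC} below.

The planar families and the families of Theorem \ref{th:basis} have a common origin. A complex plane $\{X\in\C^3:a\cdot X=b\}$ is called \emph{isotropic} if $a\cdot a=0$. The isotropic planes and the plane at infinity $\pi_\infty$ form a quadratic cone $\mathcal N$ in the dual projective space, with vertex $\pi_\infty$. Let $\Gamma\subset\mathcal N$ be a reduced projective curve of degree $d$, possibly reducible. A generic point $X\in\C^3$ lies on exactly $d$ planes $\pi_1(X),\dots,\pi_d(X)$ of $\Gamma$. For a rational function $G$ on $\Gamma$ we call
\[T_G(X)=G(\pi_1(X))+\dots+G(\pi_d(X))\]
a \emph{trace along} $\Gamma$. It is a rational function of $X$. Each summand is harmonic by a classical observation of Jacobi, see \cite{BW}.

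Harmonic polynomials in $x$ and $y$ are traces along the pair of pencils $w=\mathrm{const}$ and $\bar w=\mathrm{const}$. The polynomials $u_k$ are traces along a quartic curve, see Remark \ref{r:trace}. The next result shows that this construction produces no further infinite families.

\begin{theorem}\label{th:trace}
Let $\Gamma\subset\mathcal N$ have degree $d$ and let $P\in\R[x,y,z]$ be irreducible over $\C$. Suppose that $P$ divides more than $(d-1)(d-2)/2$ linearly independent harmonic polynomials that are traces along $\Gamma$. Then $\{P=0\}$ is a plane, a cylinder, or a hyperbolic paraboloid whose asymptotic planes meet at a rational multiple of $\pi$.
\end{theorem}

The example in dimension four comes from a homogeneous harmonic quadratic. If complex coefficients are allowed, such a quadratic exists in dimension three as well.

\begin{theorem}\label{th:cone}
Let $\omega=e^{2\pi i/3}$. The irreducible harmonic form $x^2+\omega y^2+\omega^2z^2$ divides a non-zero homogeneous harmonic polynomial of every degree $k\equiv2\pmod 3$.
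\end{theorem}

These results fall short of a complete description. The surfaces in Theorem \ref{th:main} are not cones, and the form in Theorem \ref{th:cone} is not real. We do not decide whether an irreducible \emph{real} cone in $\R^3$, other than a plane, can carry an infinite family. Nor do we settle the uniqueness question of Brannan, Fuchs, Hayman and Kuran \cite{BFHK} that is recalled in \cite{LM2}.

Several of the ingredients are classical. Harmonic products of confocal quadrics go back to Lam\'e and Niven \cite{N}. The polynomials $u_k$ belong to the degenerate case of separation of variables in paraboloidal coordinates in which the separated equation has constant coefficients, and we claim no novelty for their harmonicity. The operator $D$ in Section \ref{se:4} is a symmetry operator of the type associated with these coordinates in \cite{Mi}. Theorem \ref{th:trace} rests on Bol's bound for the rank of a web.

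\subsection*{Structure of the paper}
Section \ref{se:2} contains the basic properties of the polynomials $p_k$. Theorem \ref{th:main} is deduced from them in Section \ref{se:3}, and Theorem \ref{th:basis} is proved in Section \ref{se:4}. In Section \ref{se:5} we recall Bol's bound and prove Theorem \ref{th:trace}. The last section contains the proof of Theorem \ref{th:cone} and some questions.

\section{Toolbox for paraboloids}\label{se:2}
\subsection{Divisors of harmonic polynomials}
The \emph{leading form} of a polynomial is its homogeneous part of the highest degree. All homogeneous parts of a harmonic polynomial are harmonic. If $P$ divides $u$, then the leading form of $P$ divides that of $u$. We use the following result from \cite{BC}.

\begin{lemma}[Brelot--Choquet]\label{l:BC}
A non-constant real polynomial that divides a non-zero harmonic polynomial changes sign on $\R^n$.
\end{lemma}

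The polynomial $P_\theta$ has the form $2z+f(x,y)$. Hence a polynomial vanishes on the real surface $\{P_\theta=0\}$ if and only if it is divisible by $P_\theta$. The same applies to an elliptic paraboloid. Its leading form does not change sign, so it carries no non-zero harmonic polynomial.

\subsection{Power sums of a quartic}
For $X=(x,y,z)\in\R^3$ let $\mu_1,\dots,\mu_4$ be the roots of
\[\Phi_X(\mu)=\mu^4-w\mu^3-2z\mu^2+\bar w\mu+1,\]
counted with multiplicities. None of them is zero.

\begin{lemma}\label{l:pk}
For $k\ge1$ the polynomial $p_k$ is harmonic and has the leading form $w^k$. At every $X\in\R^3$,
\begin{equation}\label{eq:sums}
p_k=\sum_{j=1}^4\mu_j^k,\qquad \overline{p_k}=(-1)^k\sum_{j=1}^4\mu_j^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:gen} equals $-\log(1+t^4-t\,a(t)\cdot X)$, where
\[a(t)=\big(1-t^2,\ i(1+t^2),\ 2t\big).\]
Since $a(t)\cdot a(t)=0$, every holomorphic function of $a(t)\cdot X$ is harmonic in $X$. Therefore all the coefficients $p_k$ are harmonic. The same expression is the sum of the series
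\[\sum_{m\ge1}\frac1m\left(wt+2zt^2-\bar wt^3-t^4\right)^m .\]
Only the terms with $m\le k$ contribute to the coefficient of $t^k$. Those with $m<k$ have degree less than $k$ in $X$, and the term $m=k$ contributes $w^k/k$.

The argument of the logarithm in \eqref{eq:gen} is $t^4\Phi_X(1/t)=\prod_j(1-\mu_jt)$, which gives the first formula in \eqref{eq:sums}. Next, $\mu^4\,\overline{\Phi_X(-1/\bar\mu)}=\Phi_X(\mu)$. Thus the map $\mu\mapsto-1/\bar\mu$ permutes the roots, and the second formula follows.
\end{proof}

\begin{lemma}\label{l:factor}
If $P_\theta(X)=0$, then the roots can be numbered so that $\mu_1\mu_2=e^{i\theta}$ and $\mu_3\mu_4=e^{-i\theta}$.
\end{lemma}

\begin{proof}
Let $q=e^{i\theta}$, so that $q+q^{-1}=\nu$ and $(q-q^{-1})^2=\nu^2-4\ne0$. Put
\[s=\frac{\bar w+qw}{q-q^{-1}},\qquad s'=-\frac{\bar w+q^{-1}w}{q-q^{-1}}.\]
Then $s+s'=w$, $\ q^{-1}s+qs'=-\bar w$, and
\[ss'=\frac{w^2+\bar w^2+\nu|w|^2}{4-\nu^2}=\frac{x^2}{2-\nu}-\frac{y^2}{2+\nu}.\]
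Comparing the coefficients, we obtain
\[\Phi_X(\mu)=(\mu^2-s\mu+q)(\mu^2-s'\mu+q^{-1})-P_\theta(X)\mu^2 .\]
The last term vanishes by the assumption.
\end{proof}

\begin{remark}\label{r:trace}
For fixed $\mu\neq0$ the equation $\Phi_X(\mu)=0$ defines an isotropic plane, and distinct values of $\mu$ give distinct planes. The closure of this family is a curve of degree four in $\mathcal N$. By \eqref{eq:sums}, $\Re p_k$ and $\Im p_k$ are the traces along it of constant multiples of $\mu^k\pm\mu^{-k}$.
\end{remark}

\section{Proof of Theorem \ref{th:main}}\label{se:3}
\subsection{Harmonic multiples of a paraboloid}

\begin{prop}\label{pr:div}
If $k\theta/\pi\in\Z$, then $P_\theta$ divides the polynomial $u_k$ defined in Theorem \ref{th:basis}.
\end{prop}

\begin{proof}
Let $l=k\theta/\pi$, and let $X\in\R^3$ satisfy $P_\theta(X)=0$. By Lemma \ref{l:factor}, $\mu_1^k\mu_2^k=\mu_3^k\mu_4^k=(-1)^l$. Hence
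\[\mu_1^k+\mu_2^k=(-1)^l(\mu_1^{-k}+\mu_2^{-k}),\qquad \mu_3^k+\mu_4^k=(-1)^l(\mu_3^{-k}+\mu_4^{-k}).\]
Adding these identities and using \eqref{eq:sums}, we get $p_k(X)=(-1)^{k+l}\,\overline{p_k(X)}$. Thus $p_k(X)$ is purely imaginary if $k+l$ is odd, and real if $k+l$ is even. In both cases $u_k(X)=0$.
\end{proof}

\subsection{Construction of the families}
Fix $N\ge1$ and let
\[\theta_j=\frac{(2j-1)\pi}{2N},\quad 1\le j\le N,\qquad v_m=\Re p_{2N(2m+1)},\quad m\ge0 .\]
For $k=2N(2m+1)$ the number $k+k\theta_j/\pi$ is an odd integer. By Proposition \ref{pr:div}, each $v_m$ is divisible by all the polynomials $P_{\theta_j}$, which are irreducible and pairwise non-proportional. Since $\deg v_0=2N$, it follows that
\[v_0=c\,P_{\theta_1}\cdots P_{\theta_N},\quad c\ne0,\qquad\text{and}\qquad v_m=v_0r_m\]
with real polynomials $r_m$.

For fixed $X$, the expression \eqref{eq:P} is strictly increasing in $\nu\in(-2,2)$. Hence the $N$ paraboloids $\{P_{\theta_j}=0\}$ are pairwise disjoint. The $j$-th of them contains the point $(0,0,-\cos\theta_j)\in B$. Let $Z=Z(v_0)\cap B$, and choose $\varepsilon_m>0$ so that $\varepsilon_m|r_m|<1$ on $B$. Then
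\[v_0+\varepsilon_mv_m=v_0(1+\varepsilon_mr_m)\in H_Z,\qquad m\ge1.\]
These polynomials have distinct degrees, so they are linearly independent.

For $N=1$ we have $v_0=x^2-y^2+4z$. The substitution
\[(x,y,z)\mapsto\big(\sqrt2(x+y),\ \sqrt2(x-y),\ -2z\big)\]
is a similarity, so it preserves harmonicity. It turns $v_0$ into $8(xy-z)$. Making this substitution in all $v_m$ before choosing $\varepsilon_m$, we obtain the first assertion of the theorem. \qed

\begin{remark}
The existence of an infinite family on $z=xy$ can also be seen without formulas. The Fischer operator $f\mapsto\Delta((z-xy)f)$, see \cite{AGV}, maps the space of polynomials of degree at most $m$ into itself. On the leading forms of degree $m$ it acts as $f\mapsto-\Delta(xyf)$. The kernel of the latter map corresponds to the spherical harmonics of degree $m+2$ that are odd in $x$ and in $y$, so it has dimension $\lfloor m/2\rfloor+1$. The cokernel of the Fischer operator on polynomials of degree at most $m$ has at least this dimension, and hence so does its kernel.
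\end{remark}

\section{Proof of Theorem \ref{th:basis}}\label{se:4}
We fix $\theta$ and write
\[P=P_\theta=Q+2z+\nu,\qquad Q=\alpha x^2-\beta y^2,\qquad \alpha=\frac1{2-\nu},\quad \beta=\frac1{2+\nu}.\]
Let $W$ be the space of real harmonic polynomials divisible by $P$. By Lemma \ref{l:pk} and Proposition \ref{pr:div}, the polynomials $u_k$ belong to $W$ and have distinct degrees. It remains to prove that they span $W$.

\subsection{A symmetry operator}
Let $E=x\partial_x+y\partial_y+z\partial_z$ and
\[D=(E+1)\partial_z-\partial_x^2+\partial_y^2 .\]

\begin{lemma}\label{l:D}
The operator $D$ maps $W$ into itself.
\end{lemma}

\begin{proof}
Since $\Delta E=(E+2)\Delta$, the operator $D$ preserves harmonicity. Let $L=D+\frac\nu2\Delta$. For any polynomial $f$,
\[L(Pf)=P\,Lf+f\,LP+(EP)f_z+P_z\,Ef-2P_xf_x+2P_yf_y+\nu\nabla P\cdot\nabla f .\]
We have $LP=2-\alpha(2-\nu)-\beta(2+\nu)=0$. In the last five terms, the coefficients of $f_x$, $f_y$ and $f_z$ are respectively
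\[2x\big(1-\alpha(2-\nu)\big)=0,\qquad 2y\big(1-\beta(2+\nu)\big)=0,\qquad EP+2z+2\nu=2P .\]
Thus $L(Pf)=P(Lf+2f_z)$. If $Pf$ is harmonic, then $D(Pf)=L(Pf)$, and this polynomial is divisible by $P$.
\end{proof}

\subsection{Leading forms}

\begin{lemma}\label{l:lead}
The leading form of a non-zero element of $W$ does not depend on $z$.
\end{lemma}

\begin{proof}
Let $u\in W$ have degree $k$, and suppose that its leading form $U$ has degree $j\ge1$ in $z$. Then $Du$ has the leading form $k\,\partial_zU$. Applying $D$ to $u$ exactly $j-1$ times, we get a polynomial $v=Pf\in W$ whose leading form has degree one in $z$.

Let $m=\deg v$, and denote the homogeneous parts of $v$ and $f$ of degree $i$ by $v^{(i)}$ and $f^{(i)}$. Then
\[v^{(m)}=Qf^{(m-2)},\qquad v^{(m-1)}=Qf^{(m-3)}+2zf^{(m-2)} .\]
The first equality shows that $f^{(m-2)}=zg+g'$, where $g$ and $g'$ are polynomials in $x,y$ and $g\ne0$. The polynomial $h=Qg=\partial_zv^{(m)}$ is harmonic and homogeneous of degree $m-1$, and it depends on $x,y$ only. Hence $h=\Re(cw^{m-1})$ with $c\neq0$, and $\nabla h\ne0$ outside the $z$-axis. It follows that $g\ne0$ at all points of $\{Q=0\}$ outside the $z$-axis.

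Let $\Omega$ be one of the two lunes that form the set $\{Q>0\}$ on the unit sphere, and let $n$ be the outer conormal on $\partial\Omega$. Both $h$ and $v^{(m-1)}$ are spherical harmonics of degree $m-1$, and $h=0$ on $\partial\Omega$. Green's formula gives
\[0=\int_{\partial\Omega}v^{(m-1)}\,\partial_nh=2\int_{\partial\Omega}z^2g^2\,\partial_nQ+2\int_{\partial\Omega}zgg'\,\partial_nQ .\]
The last integral vanishes, because its integrand is odd in $z$. The preceding integral is negative, because $\partial_nQ<0$ and $g\ne0$ on $\partial\Omega$ except at the poles. This is a contradiction.
\end{proof}

Now let $u\in W$ have degree $k$. By Lemma \ref{l:lead}, its leading form is $\Re(cw^k)$ with $c\ne0$. This form is divisible by $Q$, so it vanishes on two lines of the $(x,y)$-plane that meet at the angle $\theta$. Consecutive zero lines of $\Re(cw^k)$ meet at the angle $\pi/k$. Therefore $k\theta/\pi\in\Z$, and $u_k$ is defined.

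A single zero line determines $c$ up to a real factor. Hence the leading forms of $u$ and $u_k$ are proportional. Subtracting a multiple of $u_k$ from $u$ lowers the degree, and induction on $k$ completes the proof. \qed

\section{Traces along curves of isotropic planes}\label{se:5}
\subsection{Abelian relations}
Consider $m$ pairwise transversal holomorphic foliations by curves near a point of a smooth complex surface. An \emph{abelian relation} is a tuple $(dF_1,\dots,dF_m)$ with zero sum, where each $F_i$ is a holomorphic germ that is constant on the leaves of the $i$-th foliation. The next lemma is proved in \cite{Bol}; see also \cite[Chapter 2]{PP}.

\begin{lemma}[Bol]\label{l:Bol}
The space of abelian relations has dimension at most $(m-1)(m-2)/2$.
\end{lemma}

We also need two classical facts about an irreducible complex surface that is not a plane. At most two lines of the surface pass through its generic point. If there are two, then the projective closure of the surface is a smooth quadric.

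\subsection{Proof of Theorem \ref{th:trace}}
Let $S=\{P=0\}\subset\C^3$, and assume that $S$ is not a plane. Choose a space $V$ of rational functions on $\Gamma$, of finite dimension greater than $(d-1)(d-2)/2$, such that $T_G$ is a non-zero harmonic polynomial divisible by $P$ for every $G\in V\setminus\{0\}$.

\emph{Step 1. The planes through a generic point of $S$ are distinct.}
By Lemma \ref{l:BC}, $P$ changes sign. Hence $S$ has a real point with $\nabla P\ne0$, and the tangent plane to $S$ at a generic point is not isotropic.

The planes through $X$ form a hyperplane $X^*$ of the dual space. Suppose that $X^*$ is tangent to $\Gamma$ at a smooth point for generic $X\in S$. Then, on an open part of $S$, there is a holomorphic function $t=t(X)$ such that
\[a(t)\cdot X=b(t),\qquad a'(t)\cdot X=b'(t),\]
where $t\mapsto\{a(t)\cdot X=b(t)\}$ is a local parametrization of $\Gamma$. Differentiating the first equation along $S$, we get $a(t)\cdot dX=0$. So the tangent planes of $S$ are isotropic, which is impossible.

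The singular points of $\Gamma$ and the poles of the functions from $V$ form a finite set of planes, and none of these planes contains $S$. Consequently, near a generic point $X_0\in S$ the maps $\pi_1,\dots,\pi_d$ are holomorphic, take pairwise distinct values in the smooth part of $\Gamma$, and avoid all these poles.

\emph{Step 2. The web on $S$.}
No restriction $\pi_j|_S$ is constant, since $S$ is not a plane. Moving $X_0$ slightly, we may assume that the level curves of each $\pi_j|_S$ form a foliation near $X_0$, and that any two of these foliations either coincide or are transversal. We split $\{1,\dots,d\}$ into classes, putting two indices in the same class when their foliations coincide.

If $i\ne j$ belong to the same class, then the leaf through $X$ lies in the line $\pi_i(X)\cap\pi_j(X)$. So this class defines a ruling of $S$. A line with direction $e$ lies in at most two isotropic planes, because the equations $a\cdot a=a\cdot e=0$ have at most two solutions up to a factor. Hence every class has at most two elements. Different classes of size two define different rulings, so there are at most two such classes.

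For $G\in V$ and a class $I$, put $F_I=\sum_{j\in I}G\circ\pi_j$ on $S$. Since $\sum_IF_I=T_G=0$ on $S$, the forms $dF_I$ give an abelian relation, which depends linearly on $G$. By Lemma \ref{l:Bol}, there is $G\in V\setminus\{0\}$ for which all $F_I$ are constant. We fix this $G$.

Let $\Gamma'$ be the union of the components of $\Gamma$ on which $G$ is not constant. Let $J$ be the set of indices $j$ for which $\pi_j$ takes values in $\Gamma'$. Then $|J|=\deg\Gamma'$, and $G\circ\pi_j$ is non-constant on $S$ exactly when $j\in J$. Therefore $J$ is a union of classes of size two, and $\deg\Gamma'\in\{0,2,4\}$.

\emph{Step 3. The curve $\Gamma'$ contains $\pi_\infty$.}
Suppose that it does not. Let $X$ tend to infinity along a generic line with direction $e$. The planes of $\Gamma'$ through $X$ can accumulate only at planes of $\Gamma'$ whose normal $a$ satisfies $a\cdot e=0$. The poles of $G$ on $\Gamma'$ and the singular points of $\Gamma'$ are finitely many planes with non-zero normals, so for generic $e$ none of them satisfies this condition. The other components of $\Gamma$ contribute a constant to $T_G$. Hence $T_G$ stays bounded. A polynomial with this property is constant, whereas $T_G$ is a non-zero multiple of $P$. Thus $\pi_\infty\in\Gamma'$, and in particular $\deg\Gamma'\ne0$.

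\emph{Step 4. The two remaining cases.}
Let $\deg\Gamma'=2$. An irreducible conic on the cone $\mathcal N$ does not pass through the vertex. So $\Gamma'$ consists of two generators of $\mathcal N$, that is, of two pencils of parallel planes. The lines of the corresponding ruling have a fixed direction $e$, and $S$ is invariant under translations along $e$. Since $P$ is real, $S$ is also invariant under translations along $\bar e$. As $S$ is irreducible and is not a plane, $e$ and $\bar e$ are proportional. Thus $S$ is a cylinder with a real direction.

Let $\deg\Gamma'=4$. Then $S$ has two rulings, and its projective closure is a smooth quadric. For $j\in J$ and $X\in S$ near $X_0$, the plane $\pi_j(X)$ contains a line of this quadric and is therefore tangent to it. Such planes fill an open subset of each component of $\Gamma'$. Hence all planes of $\Gamma'$ are tangent to the quadric, and by Step 3 so is $\pi_\infty$. This means that $S$ is a paraboloid. It is hyperbolic by Lemma \ref{l:BC}, and the angle between its asymptotic planes is a rational multiple of $\pi$ by Theorem \ref{th:basis}. \qed

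\section{Cones}\label{se:6}
\subsection{Proof of Theorem \ref{th:cone}}
The form $R=x^2+\omega y^2+\omega^2z^2$ has rank three, so it is irreducible. It is harmonic because $1+\omega+\omega^2=0$. The operator $\sigma f(x,y,z)=f(z,x,y)$ commutes with $\Delta$, and $\sigma R=\omega R$.

Fix $j\ge0$ and $\delta\in\{0,1\}$. Let $M$ be the complex span of the monomials
\[(xyz)^\delta x^{2a}y^{2b}z^{2c},\qquad a+b+c=3j .\]
The operator $f\mapsto\Delta(Rf)$ preserves the degree and the parity in each variable, so it maps $M$ into itself. The operator $\sigma$ fixes the monomial with $a=b=c$ and permutes the other monomials in cycles of length three. If there are $r$ such cycles, then
\[\dim\{f\in M:\sigma f=f\}=r+1,\qquad \dim\{f\in M:\sigma f=\omega f\}=r .\]
The operator $f\mapsto\Delta(Rf)$ maps the first of these spaces into the second one. Hence $Rf$ is harmonic for some non-zero $f\in M$. The degree of $Rf$ is $6j+3\delta+2$, and every positive integer $k\equiv2\pmod3$ has this form. \qed

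\subsection{Concluding remarks and questions}
The symmetry used in the last proof is that of the equianharmonic Lam\'e equation with zero accessory parameter, whose reduction to a hypergeometric equation is known, see \cite{Ma}. Theorem \ref{th:cone} gives no real family. Indeed, a real polynomial divisible by $R$ is divisible by $R\bar R\ge0$, and Lemma \ref{l:BC} applies. The theorem does show that a proof of finiteness for real quadratic cones must use the reality of the cone, since the purely algebraic statement over $\C$ is false.

We do not know whether the conclusion of Theorem \ref{th:trace} holds for every real irreducible polynomial that divides infinitely many linearly independent harmonic polynomials in $\R^3$. For homogeneous polynomials, this amounts to asking whether great circles are the only irreducible algebraic curves on the two-dimensional sphere that are nodal for spherical harmonics of infinitely many degrees.

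\end{document}
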